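\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\RTCat}{\mathsf{TCat}_{\RR}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sq}{\mathbin{\vec{/}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
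\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}

\title[Real Gale duality and Koszul duality]{Real Gale Duality and Koszul Duality for Singular Toric Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nolan showed that Gale duality is an antiequivalence of the 2-category of basic toric stacks.
He asked whether its axiomatic description extends to real parameters, and which parts of abelian 3d mirror symmetry survive for singular stacks.
We answer the first question affirmatively, for arbitrary closed convex cones.
Towards the second, we prove that the combinatorial mixed sheaves on any Gale dual pair of polyhedral objects are Koszul dual, with no smoothness or rationality hypothesis.
The duality exchanges pushforward and pullback along every morphism, and it identifies the dg algebra of intersection complexes on one side with the Koszul dual of that on the other.
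\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic toric stack is a quotient $U/G$ of an affine toric variety by a diagonalizable group acting through the dense torus.
Nolan \cite{Nolan} identified these stacks with certain symmetric monoidal categories, the \emph{toric categories}, and described Gale duality as an antiequivalence on them.
We will study the following real version of his notion.

\begin{dfn} \label{dfn:real_toric}
A \emph{real toric category} is a category $\Cc$ such that:
\begin{itemize}
\item The objects of $\Cc$ form a finite-dimensional real vector space,
\item The morphisms of $\Cc$ form a finite-dimensional closed convex cone, and
\item The source, target, identity and composition maps are linear.
\end{itemize}
We call $\Cc$ \emph{polyhedral} if its cone of morphisms is polyhedral.
\end{dfn}

The main example is attached to a pointed cone $\sigma$ spanning a vector space $V$, together with a subspace $W \subset V$.
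Its objects are the elements of $V/W$, and a morphism $a \to b$ is an element of $\sigma$ with image $b - a$.
When $\sigma$ and $W$ are rational, this category records the stack $U_\sigma/G$ up to isogeny, where $G$ is the subtorus whose cocharacters span $W$.

\subsection{Why leave the smooth rational case?}

For smooth stacks $\mathbb{A}^n/G$, Gale duality is the combinatorial form of abelian 3d mirror symmetry.
It gives rise to Koszul dualities \cite{BLPW, Webster} and to equivalences of 2-categories \cite{GHM}.
Nolan's construction supplies a Gale dual for every basic toric stack, and he asks in \cite[\S 11.4]{Nolan} how much of this picture remains for singular pairs.

Irrational parameters are standard in the theory of Gale diagrams, and they are the subject of quantum toric geometry \cite{KLMV}.
In \cite[\S 5.1]{Nolan} it is asked whether the axioms for Gale duality can accommodate them, with symplectic duality mentioned as a likely application.

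\subsection{What was already known?}

The closest earlier result is due to Braden and Lunts \cite{BL}, building on \cite{BradenKoszul}.
They constructed a Koszul duality between torus-equivariant mixed sheaves on $U_\sigma$ and mixed sheaves with unipotent monodromy on $U_{\sigma^\vee}$.
In the present language, this concerns the Gale dual pair $U_\sigma/T$ and $U_{\sigma^\vee}$.
Thus they allow any cone but only the extreme subspaces $W = V$ and $W = 0$.
The hypertoric theory of Braden, Licata, Proudfoot and Webster \cite{BLPW} allows intermediate subspaces but takes $\sigma$ to be an orthant.

We take from \cite{Lunts, BL} the idea of modeling sheaves by modules on a face poset and applying Koszul duality to each face.
The duality used on a single face is the linear Koszul duality of \cite{BGG, GKM, MR}.
Intersection complexes on irrational cones were constructed in \cite{BBFK, BreL}, and the degree bounds we need come from Karu's hard Lefschetz theorem \cite{Karu}.

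\subsection{What is Gale duality with real parameters?}

Write $\RTCat$ for the 2-category of real toric categories.
It contains the discrete category $\RR$, the ordered set $\Ic = (\RR, \leq)$, and the one-object categories $\Bsf\RR$ and $\Bsf\RR_{\geq 0}$.

\begin{thm}[Theorem \ref{thm:gale}]
There is a linear 2-functor $D: \RTCat^\op \to \RTCat$ such that:
\begin{itemize}
\item $D^2 \simeq \id$, and
\item $D$ carries the functor $\RR \to \Ic$ to the inclusion $\Bsf\RR_{\geq 0} \to \Bsf\RR$, up to equivalence.
\end{itemize}
These properties determine $D$ up to natural equivalence.
\end{thm}

On the main example, $D$ sends $(\sigma, W)$ to $(\sigma^\vee, W^\perp)$.

\subsection{What does Gale duality do to sheaves?}

To a polyhedral $\Cc$ we attach a category $\Mix(\Cc)$ of mixed sheaves, graded by cohomological degree and by weight.
It contains an intersection complex $\IC_\tau$ for each face $\tau$.
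Faces $\tau$ of $\Cc$ correspond to faces $\tau^\perp$ of $D\Cc$, and we write $\IC^\vee_\tau \in \Mix(D\Cc)$ for the intersection complex of $\tau^\perp$.
Let
\[
A(\Cc) = \REnd\Big(\bigoplus_\tau \IC_\tau\Big).
\]

\begin{thm}[Koszul duality] \label{thm:main}
Let $\Cc$ be a polyhedral real toric category.
There is an equivalence
\[
K: \Mix(\Cc)^\op \xrightarrow{\ \sim\ } \Mix(D\Cc),
\]
which changes bidegrees by $(i, w) \mapsto (i + 2w, -w)$ and has the following properties:
\begin{enumerate}
\item For every morphism $f: \Cc \to \Cc'$ of polyhedral objects, $K f_* \simeq (Df)^* K$.
\item The complex $\RHom(K\,\IC_\tau, \IC^\vee_\rho)$ has one-dimensional cohomology if $\tau = \rho$ and is acyclic otherwise.
\item After the same change of bidegrees, $A(D\Cc) \simeq \REnd_{A(\Cc)}\big(\bigoplus_\tau Q_\tau\big)$, where $Q_\tau$ is an $A(\Cc)$-module with one-dimensional cohomology supported at $\tau$.
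\end{enumerate}
\end{thm}

Property (2) says that $K$ takes simple objects to projective ones, as in the formalism of \cite{BGS}.
Property (3) says that $A(\Cc)$ and $A(D\Cc)$ are Koszul dual dg algebras.
When both have cohomology only in degree zero, they are dual Koszul algebras in the classical sense (Corollary \ref{cor:classical}).

\subsection{What is not proved here?}

Theorem \ref{thm:main} falls short of 3d mirror symmetry for singular toric stacks.
It lies one categorical level below the equivalence of \cite{GHM}, and it does not construct a singular analogue of hypertoric category $\mathcal{O}$.
Its proof extends the methods cited above.
What it adds is the treatment of all Gale dual pairs, real parameters and arbitrary morphisms at once.

All of our statements concern the combinatorial categories $\Mix(\Cc)$.
For $U_\sigma/T$ and $U_\sigma$, models of this kind are compared with constructible sheaves in \cite{Lunts, BL}.
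We neither prove nor use such a comparison for other stacks.

\subsection{Organization}

The paper has three parts:
\begin{enumerate}
\item Part \ref{part:gale} describes real toric categories and constructs their Gale duality.
\item Part \ref{part:koszul} defines mixed sheaves and proves Theorem \ref{thm:main}.
\item Part \ref{part:applications} derives a reciprocity law for direct images and the classical form of Koszul duality.
\end{enumerate}

\subsection{Conventions and notation}

\begin{itemize}
\item All vector spaces and algebras are over $\RR$.
\item A \emph{cone} $M$ is a closed convex cone spanning a finite-dimensional space $M^\gp$.
We put $M^\pm = M \cap (-M)$ and write $M^\vee \subset (M^\gp)^*$ for the dual cone.
A map of cones is \emph{linear} if it preserves sums and nonnegative multiples.
\item A bidegree $(i, w)$ consists of a cohomological degree $i$ and a weight $w$.
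Differentials have bidegree $(1, 0)$, and $X\langle a \rangle$ is $X$ with all weights raised by $a$.
\item The symbol $\RHom$ includes maps of all weights, so it takes values in bigraded complexes.
Thick subcategories are assumed closed under weight shifts.
\end{itemize}

\part{Gale duality with real parameters} \label{part:gale}

\section{Real toric categories}

\subsection{Skew quotients}

The following is the real analogue of the skew quotient in \cite[\S 4]{Nolan}.

\begin{cons}
Let $C$ be a finite-dimensional vector space, $M$ a cone, and $\phi: M^\gp \to C$ a linear map.
The category $C \sq_\phi M$ has objects $C$ and morphisms $C \times M$.
The pair $(c, m)$ is a morphism $c \to c + \phi(m)$, and composition adds the elements of $M$.
\end{cons}

\begin{prop}
Every real toric category is canonically isomorphic to a skew quotient.
\end{prop}

\begin{proof}
Let $C$ be the space of objects, $M$ the cone of morphisms with source $0$, and $\phi$ the target map.
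A morphism $g$ with source $c$ is uniquely of the form $\id_c + m$, namely with $m = g + \id_{-c} \in M$.
Any composable pair decomposes as a sum of composable pairs
\[
(\id_{c + \phi(m)} + m',\ \id_c + m) = (\id_c, \id_c) + (\id_{\phi(m)}, m) + (m', \id_0).
\]
By linearity its composite is $\id_c + m + m'$.
\end{proof}

\subsection{The 2-category of real toric categories}

\begin{dfn}
The 2-category $\RTCat$ consists of real toric categories, linear functors, and natural isomorphisms which depend linearly on the object.
Explicitly:
\begin{itemize}
\item A morphism $f: C \sq_\phi M \to C' \sq_{\phi'} M'$ is a pair of linear maps $f_0: C \to C'$ and $f_1: M \to M'$ with $\phi' f_1 = f_0 \phi$.
\item A 2-morphism $f \Rightarrow g$ is a linear map $h: C \to M'^\pm$ with $g_0 - f_0 = \phi' h$ and $g_1 - f_1 = h\phi$.
\end{itemize}
The objects and the morphisms of each groupoid $\Map(\Cc, \Cc')$ form cones.
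We call a 2-functor \emph{linear} if it acts linearly on these cones.
\end{dfn}

\begin{lem} \label{lem:equivalence}
A fully faithful and essentially surjective morphism in $\RTCat$ is an equivalence in $\RTCat$.
\end{lem}

\begin{proof}
Essential surjectivity of $f$ means that $f_0(C) + \phi'(M'^\pm) = C'$.
So we can choose linear maps $g_0: C' \to C$ and $h: C' \to M'^\pm$ with $f_0 g_0 = \id + \phi' h$.
For $m' \in M'$, let $g_1(m')$ be the unique morphism $0 \to g_0\phi'(m')$ which $f$ sends to $m' + h\phi'(m')$.
Uniqueness makes $g_1$ linear, and $h$ is a 2-morphism $\id \Rightarrow fg$.
Since $f$ is fully faithful, $hf_0$ lifts uniquely to a natural isomorphism $\id \Rightarrow gf$, which is linear for the same reason.
\end{proof}

\section{Gale duality}

\subsection{The construction}

\begin{cons} \label{cons:gale}
For $\Cc = C \sq_\phi M$, set
\[
D\Cc = (M^\gp)^* \sq (M^\vee \times C^*), \qquad (\mu, \xi) \mapsto \mu + \phi^*\xi.
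\]
For a morphism $f$, let $(Df)_0 = f_1^*$ and $(Df)_1 = f_1^* \times f_0^*$.
For a 2-morphism $h$, let $Dh = (0, h^*)$.
This is again a 2-morphism, because $h^*$ vanishes on $M'^\vee$.
\end{cons}

\begin{ex}
Let $\sigma$ be a pointed cone spanning $V$, and let $\Cc = (V/W) \sq \sigma$.
Then
\[
D\Cc = V^* \sq (\sigma^\vee \times W^\perp) \simeq (V^*/W^\perp) \sq \sigma^\vee.
\]
When $\sigma$ is an orthant, this is the Gale transform of a vector configuration.
\end{ex}

\subsection{The axiomatic description}

The uniqueness argument below follows that of \cite[\S 5.1]{Nolan}.

\begin{thm} \label{thm:gale}
The linear 2-functor $D: \RTCat^\op \to \RTCat$ has the following properties:
\begin{enumerate}
\item There is a natural equivalence $\id \simeq D^2$.
\item The image of $\RR \to \Ic$ under $D$ is equivalent to $\Bsf\RR_{\geq 0} \to \Bsf\RR$.
\item Every linear 2-functor satisfying (1) and (2) is naturally equivalent to $D$.
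\end{enumerate}
\end{thm}

\begin{proof}
(1).
Let $P = M/M^\pm$, and write $m \mapsto \bar m$ for the projection.
The span of $M^\vee$ is $(P^\gp)^*$, and the bipolar theorem identifies the dual of $M^\vee$ with $P$.
Hence
\[
D^2\Cc = (P^\gp \oplus C) \sq (P \times M^\gp), \qquad (p, m) \mapsto (p + \bar m, \phi(m)).
\]
Define $\Cc \to D^2\Cc$ by $c \mapsto (0, -c)$ and $m \mapsto (\bar m, -m)$.
This is natural in $\Cc$.
It is essentially surjective, since the morphisms $(0, m)$ are invertible and $M^\gp \to P^\gp$ is onto.
A morphism $0 \to (0, -c)$ is a pair $(p, -m)$ with $p = \bar m \in P$ and $\phi(m) = c$, which is the same as an element $m \in M$ with $\phi(m) = c$.
So the functor is fully faithful, and Lemma \ref{lem:equivalence} applies.

(2).
We have $\RR = \RR \sq 0$ and $\Ic = \RR \sq \RR_{\geq 0}$.
Thus $D\RR = \Bsf\RR$ and $D\Ic = \RR \sq (\RR_{\geq 0} \times \RR)$.
The map $\mu \mapsto (\mu, -\mu)$ is an equivalence $\Bsf\RR_{\geq 0} \to D\Ic$.
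Its composite with $D\Ic \to D\RR$ is $\mu \mapsto -\mu$, which becomes the inclusion after applying the automorphism $-1$ of $\Bsf\RR$.

(3).
Any $\Cc$ can be reconstructed from the restriction functor
\[
r: \Map(\Ic, \Cc) \to \Map(\RR, \Cc).
\]
On objects $r$ is the map $\phi: M \to C$, and the morphisms in both groupoids are translations by $M^\pm$.
Form a category with the objects of $\Map(\RR, \Cc)$, in which a morphism $a \to b$ is an isomorphism class of pairs $(m,\ a + r(m) \cong b)$.
Such a pair is an element $(m, u) \in M \times M^\pm$ with $\phi(m + u) = b - a$, and two pairs are isomorphic exactly when they have the same sum $m + u$.
So this category is $\Cc$.
The construction is functorial in $r$ and takes linear equivalences to equivalences.

Now let $E$ satisfy (1) and (2).
By (1), there are natural equivalences $\Map(\mathcal{X}, E\Cc) \simeq \Map(\Cc, E\mathcal{X})$.
By (2), the restriction functor for $E\Cc$ is therefore naturally equivalent to
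\[
\Map(\Cc, \Bsf\RR_{\geq 0}) \to \Map(\Cc, \Bsf\RR).
\]
This does not depend on $E$, so $E\Cc \simeq D\Cc$ naturally in $\Cc$.
\end{proof}

\part{Koszul duality for Gale dual pairs} \label{part:koszul}

From now on $\Cc = C \sq_\phi M$ is polyhedral, and a \emph{face} of $\Cc$ means a face of $M$.
We write $n = \dim C$ and $d_\tau = \dim \tau^\gp$.
The faces of $D\Cc$ are the cones
\[
\tau^\perp = \{\mu \in M^\vee : \mu|_\tau = 0\} \times C^*,
\]
and $\tau \mapsto \tau^\perp$ is an order-reversing bijection.

\section{Mixed sheaves}

\subsection{Definition and functoriality}

For a face $\tau$, let $\Ac_\tau$ be the Koszul complex
\[
\Ac_\tau = \Sym\big((\tau^\gp)^*\big) \otimes \Lambda(C^*), \qquad d\xi = \phi^*\xi|_\tau \quad (\xi \in C^*).
\]
Here $(\tau^\gp)^*$ has bidegree $(0, 1)$ and $C^*$ has bidegree $(-1, 1)$.
In the rational case this is a regraded form of the usual model for the cohomology of the orbit labeled by $\tau$.
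For $\rho \leq \tau$, restriction of functions gives a map $\Ac_\tau \to \Ac_\rho$.

Call a bigraded complex \emph{admissible} if it is finite-dimensional in each weight and vanishes in all sufficiently negative weights.

\begin{dfn}
A \emph{mixed sheaf} $F$ on $\Cc$ consists of:
\begin{itemize}
\item An admissible dg $\Ac_\tau$-module $F_\tau$ for each face $\tau$, called its \emph{stalk} at $\tau$, and
\item $\Ac_\tau$-linear maps $F_\tau \to F_\rho$ for $\rho \leq \tau$, compatible with composition.
\end{itemize}
The dg category $\Mix(\Cc)$ is obtained by inverting the stalkwise quasi-isomorphisms.
\end{dfn}

\begin{rmk} \label{rmk:resolutions}
Mixed sheaves are dg modules over a nonnegatively weighted dg algebra whose weight zero part is the incidence algebra of a finite poset.
That incidence algebra has finite global dimension.
Working one weight at a time, we therefore obtain admissible semifree resolutions.
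In particular, replacing $\Ac$ by a quasi-isomorphic diagram of algebras of the same form does not change $\Mix(\Cc)$.
\end{rmk}

Let $f: \Cc \to \Cc'$ be a morphism.
Write $f^{-1}\tau'$ for the preimage in $M$ of a face $\tau'$, and $f(\tau)$ for the smallest face containing $f_1(\tau)$.
Then $f(\tau) \leq \tau'$ if and only if $\tau \leq f^{-1}\tau'$.
We obtain adjoint functors $f^* \dashv f_*$ by setting
\[
(f_*F)_{\tau'} = F_{f^{-1}\tau'}, \qquad (f^*G)_\tau = \Ac_\tau \otimes^{L}_{\Ac'_{f(\tau)}} G_{f(\tau)}.
\]

An $\Ac_\tau$-module $X$ determines two mixed sheaves:
\begin{itemize}
\item $\Delta_\tau X$ has stalk $X$ at $\tau$ and zero elsewhere.
\item $\nabla_\tau X$ has stalk $X$ at every face containing $\tau$, with identity maps between these, and zero elsewhere.
\end{itemize}
The exact functor $\nabla_\tau$ is right adjoint to the exact functor $F \mapsto F_\tau$, so
\begin{equation} \label{eq:adjunction}
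\RHom(F, \nabla_\tau X) \simeq \RHom_{\Ac_\tau}(F_\tau, X).
\end{equation}

\subsection{Intersection complexes}

Let $S_\mu$ be the ring of polynomial functions on $\mu^\gp/M^\pm$, with linear functions in weight one.
These rings form a sheaf $S$ on the face poset, whose open sets are the downward closed subsets.
The \emph{costalk} of a sheaf $L$ at $\mu$ is the submodule $L^!(\mu) \subset L(\mu)$ of elements restricting to zero on all proper faces of $\mu$.

We use the following known result, applied to the pointed cone $M/M^\pm$.
The construction is in \cite{BBFK, BreL}, and the inequalities are consequences of \cite{Karu}.
See \cite[\S 2]{BradenRemarks} for an exposition.

\begin{thm} \label{thm:karu}
For each face $\tau$ there is a flabby sheaf $L_\tau$ of graded $S$-modules, the \emph{minimal extension sheaf} of $\tau$, such that:
\begin{enumerate}
\item $L_\tau(\tau) = S_\tau$, and $L_\tau(\mu) = 0$ unless $\mu \geq \tau$.
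\item The modules $L_\tau(\mu)$ and $L_\tau^!(\mu)$ are finitely generated and free over $S_\mu$.
\item For $\mu > \tau$, the generators of $L_\tau(\mu)$ have weights less than $(d_\mu - d_\tau)/2$, and those of $L_\tau^!(\mu)$ have weights greater than $(d_\mu - d_\tau)/2$.
\end{enumerate}
\end{thm}

We call the weights of these generators the \emph{stalk weights} and \emph{costalk weights} of $L_\tau$ at $\mu$.
At $\mu = \tau$ there is one of each, equal to zero.

\begin{dfn}
The \emph{intersection complex} of $\tau$ is the mixed sheaf with stalks
\[
(\IC_\tau)_\mu = L_\tau(\mu) \otimes_{S_\mu} \Ac_\mu.
\]
\end{dfn}

\begin{lem} \label{lem:filtrations}
The mixed sheaf $\IC_\tau$ has two finite filtrations:
\begin{enumerate}
\item One with a subquotient $\Delta_\mu\Ac_\mu\langle a \rangle$ for each face $\mu$ and each stalk weight $a$ at $\mu$.
\item One with a subquotient $\nabla_\mu\Ac_\mu\langle a \rangle$ for each face $\mu$ and each costalk weight $a$ at $\mu$.
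\end{enumerate}
\end{lem}

\begin{proof}
List the faces as $\mu_1, \mu_2, \dots$ in order of nondecreasing dimension.

(1).
Keeping only the stalks at $\mu_1, \dots, \mu_j$ gives an increasing sequence of subsheaves.
The $j$th quotient is $\Delta_{\mu_j}$ applied to the stalk at $\mu_j$, and this stalk is free.

(2).
View $L_\tau(\nu)$ as the module of sections over the set of faces of $\nu$.
Let $L^{(j)}(\nu)$ consist of the sections which vanish at every $\mu_i \leq \nu$ with $i < j$.
If $\mu_j \not\leq \nu$, then $L^{(j)}(\nu) = L^{(j+1)}(\nu)$.
If $\mu_j \leq \nu$, then restriction embeds $L^{(j)}(\nu)/L^{(j+1)}(\nu)$ in $L_\tau^!(\mu_j)$.
This embedding is onto.
Indeed, an element of the costalk, extended by zero to the earlier faces of $\nu$, is a section over an open set, and $L_\tau$ is flabby.

Now tensor with $\Ac$.
Each $\Ac_\nu$ is termwise flat over $S_\nu$, and $S_\mu \otimes_{S_\nu} \Ac_\nu = \Ac_\mu$ for $\mu \leq \nu$.
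This gives the second filtration.
\end{proof}

Let $\Pc(\Cc) \subset \Mix(\Cc)$ be the full subcategory of objects with perfect stalks.

\begin{lem} \label{lem:generation}
Each of the families $\{\IC_\tau\}$ and $\{\nabla_\tau\Ac_\tau\}$ generates $\Pc(\Cc)$ as a thick subcategory.
\end{lem}

\begin{proof}
Filtering by stalks shows that the objects $\Delta_\tau\Ac_\tau$ generate $\Pc(\Cc)$.
In either family, the object indexed by $\tau$ is supported on faces containing $\tau$ and has stalk $\Ac_\tau$ at $\tau$.
Its other stalks are perfect, since $S_\tau$ has a finite free resolution over $S_\mu$ for $\mu \geq \tau$.
The claim follows by descending induction on $\tau$.
\end{proof}

\section{The duality functor}

\subsection{Linear Koszul duality}

We first recall the form of linear Koszul duality that we need; see \cite{BGG, GKM, MR}.
Let $E = [E^0 \to E^1]$ be a complex of finite-dimensional vector spaces in weight $-1$, and set
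\[
\Ac = \Sym(E^*), \qquad \Bc^\circ = \Sym(E[-1]).
\]
The canonical element $\theta \in E^* \otimes E[-1] \subset \Ac \otimes \Bc^\circ$ is closed, has bidegree $(1, 0)$, and squares to zero.
For an $\Ac$-module $X$ and a $\Bc^\circ$-module $Y$, let
\[
\kappa X = X^* \otimes \Bc^\circ, \qquad \kappa' Y = Y^* \otimes \Ac,
\]
with the tensor product differentials twisted by $\theta$.
Duals are taken one bidegree at a time.

Let $\Bc$ be $\Bc^\circ$ regraded by the involution $(i, w) \mapsto (i + 2w, -w)$, and regrade its modules in the same way.
Then $\kappa$ and $\kappa'$ preserve admissibility and quasi-isomorphisms.
For admissible modules, the action maps
\[
\kappa'\kappa X \to X, \qquad \kappa\kappa' Y \to Y
\]
are the Koszul resolutions, so they are quasi-isomorphisms.
We have $\kappa\Ac \simeq \RR$ and $\kappa\RR = \Bc$.

These constructions are natural in $E$.
A map $E_1 \to E_2$ induces $\Ac_2 \to \Ac_1$ and $\Bc_1 \to \Bc_2$, and the two canonical elements have the same image in $\Ac_1 \otimes \Bc_2^\circ$.
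It follows that:
\begin{itemize}
\item An $\Ac_2$-linear map $X_2 \to X_1$ to an $\Ac_1$-module induces a $\Bc_1$-linear map $\kappa_1 X_1 \to \kappa_2 X_2$.
The analogous statement holds for $\kappa'$, and the action maps respect these induced maps.
\item For an $\Ac_1$-module $X$, viewed also as an $\Ac_2$-module,
\begin{equation} \label{eq:base_change}
\kappa_2 X = \kappa_1 X \otimes_{\Bc_1} \Bc_2.
\end{equation}
\end{itemize}
The tensor product in \eqref{eq:base_change} is a derived one, because the weight filtration of $X^*$ filters $\kappa_1 X$ by free modules and is finite in each weight.

Finally, $\Ac$ and $\Bc$ are Gorenstein.
For instance, $\RHom_\Ac(-, \Ac)$ is a duality on modules with finite-dimensional cohomology, and $\RHom_\Ac(\RR, \Ac)$ has one-dimensional cohomology.
Each polynomial generator contributes $(1, -1)$ to the bidegree of this class, and each exterior generator contributes $(-1, 1)$.

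\subsection{Construction of the equivalence}

Apply the preceding subsection to $E_\tau = [\tau^\gp \to C]$.
Up to a fixed choice of signs on generators, this gives the algebra $\Ac_\tau$ above together with
\[
\Bc_\tau = \Sym(C) \otimes \Lambda(\tau^\gp), \qquad dv = \phi(v).
\]
The next lemma is where Gale duality enters.

\begin{lem} \label{lem:dual_algebra}
Let $\Ac^\vee_\tau$ be the algebra attached to the face $\tau^\perp$ of $D\Cc$.
There is a quasi-isomorphism $\Bc_\tau \to \Ac^\vee_\tau$, natural in $\tau$ and in $\Cc$.
\end{lem}

\begin{proof}
By Construction \ref{cons:gale},
\[
\Ac^\vee_\tau = \Sym\big(M^\gp/\tau^\gp \oplus C\big) \otimes \Lambda(M^\gp), \qquad dv = (v \bmod \tau^\gp,\ \phi(v)).
\]
The generators of $\Bc_\tau$ form a subcomplex of the generators of $\Ac^\vee_\tau$.
The quotient is the identity map of $M^\gp/\tau^\gp$, which is acyclic.
Taking graded symmetric algebras gives the result.
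\end{proof}

By Remark \ref{rmk:resolutions}, we may now describe $\Mix(D\Cc)$ using $\Bc$.
An object $G$ is a family of admissible $\Bc_\tau$-modules $G_\tau$ with compatible maps $G_\rho \to G_\tau$ for $\rho \leq \tau$.
We write $\Delta^\vee_\tau$ and $\nabla^\vee_\tau$ for the functors $\Delta$ and $\nabla$ attached to $\tau^\perp$.

\begin{prop} \label{prop:equivalence}
The formula $(KF)_\tau = \kappa(F_\tau)$ defines an equivalence $\Mix(\Cc)^\op \to \Mix(D\Cc)$.
For every morphism $f: \Cc \to \Cc'$, we have $Kf_* \simeq (Df)^*K$.
\end{prop}

\begin{proof}
Naturality in $E$ turns the restriction maps of $F$ into compatible maps $(KF)_\rho \to (KF)_\tau$.
In the same way $\kappa'$ defines a functor $K'$ in the other direction.
The action maps assemble into natural transformations $K'K \to \id$ and $KK' \to \id$, which are quasi-isomorphisms on every stalk.

For the second claim, let $\tau'$ be a face of $\Cc'$ and put $\tau = f^{-1}\tau'$.
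An element $m \in M$ is annihilated by all $f_1^*\mu$, for $\mu \in M'^\vee$ vanishing on $\tau'$, exactly when $f_1(m) \in \tau'$.
Thus $(Df)(\tau'^\perp) = \tau^\perp$.
Equation \eqref{eq:base_change} now gives
\[
(Kf_*F)_{\tau'} = (KF)_\tau \otimes_{\Bc_\tau} \Bc'_{\tau'} \simeq \big((Df)^*KF\big)_{\tau'},
\]
naturally in $\tau'$ and $F$.
\end{proof}

\section{Proof of Koszul duality}

For $F \in \Mix(\Cc)$ and $G \in \Mix(D\Cc)$, define
\[
\Pi(F, G) = \RHom(KF, G).
\]
This pairing is covariant and exact in both variables.
We give it the bigrading of $\Mix(D\Cc)$.
By Proposition \ref{prop:equivalence}, it is the regrading of $\RHom(K'G, F)$.

\subsection{Orthogonality of intersection complexes}

\begin{lem} \label{lem:standard_pairing}
The complexes
\[
\Pi\big(\Delta_\mu\Ac_\mu\langle a \rangle,\ \nabla^\vee_\nu\Bc_\nu\langle b \rangle\big)
\qquad \textrm{and} \qquad
\Pi\big(\nabla_\mu\Ac_\mu\langle a \rangle,\ \Delta^\vee_\nu\Bc_\nu\langle b \rangle\big)
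\]
are acyclic if $\mu \neq \nu$.
If $\mu = \nu$, each has one-dimensional cohomology, in bidegree
\[
(n - d_\mu + 2a,\ d_\mu - n - a + b).
\]
\end{lem}

\begin{proof}
First take $a = b = 0$.
We have $K\Delta_\mu\Ac_\mu \simeq \Delta^\vee_\mu\RR$.
By \eqref{eq:adjunction}, the first complex vanishes unless $\mu = \nu$.
In that case it is $\RHom_{\Bc_\mu}(\RR, \Bc_\mu)$, which lies in bidegree $(n - d_\mu, d_\mu - n)$.

Similarly $K'\Delta^\vee_\nu\Bc_\nu \simeq \Delta_\nu\RR$.
So the second complex vanishes unless $\mu = \nu$, when it is the regrading of $\RHom_{\Ac_\mu}(\RR, \Ac_\mu)$.
Regrading moves the bidegree $(d_\mu - n, n - d_\mu)$ to $(n - d_\mu, d_\mu - n)$.

Finally, the twist by $a$ adds $(2a, -a)$ to the bidegree, and the twist by $b$ adds $(0, b)$.
\end{proof}

\begin{prop} \label{prop:orthogonality}
The complex $\Pi(\IC_\tau, \IC^\vee_\rho)$ has one-dimensional cohomology, in bidegree $(n - d_\tau, d_\tau - n)$, if $\tau = \rho$.
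It is acyclic otherwise.
\end{prop}

\begin{proof}
We estimate the cohomology in two ways, using Lemmas \ref{lem:filtrations} and \ref{lem:standard_pairing}.
In both estimates only faces $\mu$ with $\tau \leq \mu \leq \rho$ contribute.

First, filter $\IC_\tau$ by the objects $\Delta$ and $\IC^\vee_\rho$ by the objects $\nabla^\vee$.
Every bidegree occurring in the cohomology then has the form in Lemma \ref{lem:standard_pairing}, where $a$ is a stalk weight of $L_\tau$ at $\mu$ and $b$ is a costalk weight of $L_{\rho^\perp}$ at $\mu^\perp$.
By Theorem \ref{thm:karu}, its cohomological degree is at most $n - d_\tau$, with equality only for $\mu = \tau$.

Second, filter $\IC_\tau$ by the objects $\nabla$ and $\IC^\vee_\rho$ by the objects $\Delta^\vee$.
Now $a$ is a costalk weight and $b$ is a stalk weight.
The cohomological degree is at least $n - d_\tau$, again with equality only for $\mu = \tau$.

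Thus any nonzero class has degree $n - d_\tau$, and it comes from $\mu = \tau$ and $a = 0$ in both estimates.
Its weight is $d_\tau - n + b$, where $b$ must be both a stalk weight and a costalk weight of $L_{\rho^\perp}$ at $\tau^\perp$.
By Theorem \ref{thm:karu} for $D\Cc$, this forces $\tau = \rho$.
When $\tau = \rho$, either estimate has exactly one term, with $a = b = 0$.
\end{proof}

\begin{rmk}
On Euler characteristics, Proposition \ref{prop:orthogonality} reflects Stanley's inversion formula relating the $g$-polynomials of a polytope and of its polar \cite[\S 8]{Stanley}.
The link between that formula and Koszul duality is already present in \cite{BradenKoszul, BL}.
\end{rmk}

\subsection{Endomorphism algebras}

Each $G \in \Pc(D\Cc)$ defines a covariant dg module $\Psi G = \RHom(K'G, -)$ over $\Pc(\Cc)$.
This is $\Pi(-, G)$ with the bigrading of $\Mix(\Cc)$.

\begin{prop} \label{prop:fully_faithful}
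The functor $\Psi$ from $\Pc(D\Cc)$ to the derived category of $\Pc(\Cc)$-modules is fully faithful, up to regrading.
\end{prop}

\begin{proof}
By Lemma \ref{lem:generation}, it is enough to show that
\begin{equation} \label{eq:comparison}
\RHom(G, \nabla^\vee_\nu\Bc_\nu) \to \RHom(\Psi G, \Psi\nabla^\vee_\nu\Bc_\nu)
\end{equation}
is a quasi-isomorphism for all $G \in \Pc(D\Cc)$ and all faces $\nu$.
By \eqref{eq:adjunction}, the left side is $\RHom_{\Bc_\nu}(G_\nu, \Bc_\nu)$.

Let $s: \Pc(\Cc) \to \Perf(\Ac_\nu)$ be the stalk functor, with right adjoint $\nabla_\nu$.
Equation \eqref{eq:adjunction} and linear Koszul duality give
\[
(\Psi\nabla^\vee_\nu\Bc_\nu)(F) \simeq \RHom_{\Bc_\nu}(\kappa F_\nu, \Bc_\nu) \simeq \RHom_{\Ac_\nu}(\RR, F_\nu).
\]
In other words, $\Psi\nabla^\vee_\nu\Bc_\nu \simeq J \circ s$, where $J = \RHom_{\Ac_\nu}(\RR, -)$.
Precomposition with $\nabla_\nu$ is left adjoint to precomposition with $s$.
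So the right side of \eqref{eq:comparison} is $\RHom(\Psi G \circ \nabla_\nu, J)$, computed in modules over $\Perf(\Ac_\nu)$.

By \eqref{eq:adjunction} once more, $\Psi G \circ \nabla_\nu \simeq \RHom_{\Ac_\nu}(\kappa' G_\nu, -)$.
Evaluation at $\Ac_\nu$ identifies modules over $\Perf(\Ac_\nu)$ with $\Ac_\nu$-modules.
Under these identifications, \eqref{eq:comparison} is the map on $\RHom_{\Bc_\nu}(G_\nu, \Bc_\nu)$ induced by the functor
\[
Y \mapsto \RHom_{\Ac_\nu}(\kappa' Y, \Ac_\nu).
\]
This functor is fully faithful on $\Perf(\Bc_\nu)$.
Indeed, $\kappa'$ is fully faithful and takes perfect modules to modules with finite-dimensional cohomology, and $\RHom_{\Ac_\nu}(-, \Ac_\nu)$ is a duality on the latter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence and property (1) are Proposition \ref{prop:equivalence}, and property (2) is Proposition \ref{prop:orthogonality}.
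By Lemma \ref{lem:generation}, evaluation at $\bigoplus_\tau \IC_\tau$ identifies the derived category of $\Pc(\Cc)$-modules with that of $A(\Cc)$-modules.
Let $Q_\rho$ be the module corresponding to $\Psi\,\IC^\vee_\rho$.
By (2), its cohomology is one-dimensional and supported at $\rho$.
Property (3) now follows from Proposition \ref{prop:fully_faithful}.
\end{proof}

\part{Applications} \label{part:applications}

\section{Reciprocity and Koszul algebras}

\subsection{Reciprocity for direct images}

Proposition \ref{prop:orthogonality} lets us define bigraded multiplicity spaces
\[
[F : \IC_\tau] = H^*\Pi(F, \IC^\vee_\tau), \qquad [G : \IC^\vee_\tau] = H^*\Pi(\IC_\tau, G).
\]
If $F$ is a direct sum of shifted intersection complexes, then $[F : \IC_\tau]$ has one basis vector for each copy of $\IC_\tau$, and likewise for $G$.

\begin{cor}
Let $f: \Cc \to \Cc'$ be a morphism of polyhedral real toric categories.
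For all faces $\tau$ of $\Cc$ and $\tau'$ of $\Cc'$,
\[
[f_*\IC_\tau : \IC_{\tau'}] \cong [(Df)_*\IC^\vee_{\tau'} : \IC^\vee_\tau].
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:equivalence} and adjunction,
\[
\Pi(f_*F, G) \simeq \RHom\big((Df)^*KF, G\big) \simeq \Pi\big(F, (Df)_*G\big). \qedhere
\]
\end{proof}

Thus the multiplicity matrices of a morphism and of its Gale dual are transposes of one another.

\subsection{Classical Koszul duality}

Assign to a map $\IC_\tau \to \IC_\rho$ of weight $w$ the \emph{length} $2w + d_\rho - d_\tau$.
Length is additive under composition.

\begin{lem} \label{lem:ext}
There is a quasi-isomorphism
\[
\Hom(L_\tau, L_\rho) \otimes_{S_M} \Ac_M \simeq \RHom(\IC_\tau, \IC_\rho).
\]
The cohomology of $A(\Cc)$ lies in nonnegative lengths, and its length zero part is spanned by the identity maps of the $\IC_\tau$.
\end{lem}

\begin{proof}
There is a natural map from left to right.
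Filter $L_\rho$ as in the proof of Lemma \ref{lem:filtrations}(2).
The stalks of $L_\tau$ are free, so there are no higher Ext groups from $L_\tau$ to the subquotients.
Hence both sides are filtered, and on the piece indexed by $\mu$ both are
\[
\Hom_{S_\mu}\big(L_\tau(\mu), L^!_\rho(\mu)\big) \otimes_{S_\mu} \Ac_\mu.
\]
The generators of this piece have lengths $2(b - a) + d_\rho - d_\tau$, where $a$ is a stalk weight of $L_\tau$ and $b$ is a costalk weight of $L_\rho$.
By Theorem \ref{thm:karu}, such a length is nonnegative, and it is zero only when $\tau = \mu = \rho$.
\end{proof}

\begin{cor} \label{cor:classical}
Suppose that $A(\Cc)$ and $A(D\Cc)$ have cohomology only in cohomological degree zero.
Then $H^0 A(\Cc)$, graded by length, is a Koszul algebra with Yoneda algebra $H^0 A(D\Cc)$.
\end{cor}

\begin{proof}
By hypothesis $A(\Cc)$ is quasi-isomorphic to the ordinary algebra $H = H^0 A(\Cc)$.
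By Lemma \ref{lem:ext}, the $Q_\tau$ are shifts of the simple graded $H$-modules.
We use the bigrading of $\Mix(\Cc)$, and we give an element of weight $w$ supported at $\tau$ the length $2w + d_\tau$.
By Proposition \ref{prop:orthogonality}, $Q_\tau$ then lies in cohomological degree $d_\tau - n$ and length $2n - d_\tau$.

A map $\IC^\vee_\tau \to \IC^\vee_\rho$ of bidegree $(0, b)$ has length $\ell = 2b + d_\tau - d_\rho$ in $A(D\Cc)$.
It induces a map $Q_\tau \to Q_\rho$ of bidegree $(2b, -b)$.
After moving both modules to degree and length zero, this is a class in $\Ext^\ell_H$ of length $-\ell$.
By Theorem \ref{thm:main}(3) and the hypothesis on $A(D\Cc)$, this identifies $H^0 A(D\Cc)$ with the whole Yoneda algebra of $H$.
In particular each $\Ext^\ell_H$ between simple modules is concentrated in length $-\ell$, so $H$ is Koszul.
\end{proof}

\begin{ex}
Let $\Cc = (V/W) \sq \sigma$, with $\sigma$ simplicial and $W$ any real subspace.
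Each $\Hom(L_\tau, L_\rho)$ is free of rank one over $\Sym(V^*)$, and $\Ac_\sigma$ is a resolution of $\Sym(W^*)$.
The same holds for $(\sigma^\vee, W^\perp)$.
So Corollary \ref{cor:classical} applies, and it recovers the Koszul duality familiar from the smooth theory.
For the pair $\mathbb{A}^1/\mathbb{G}_m$ and $\mathbb{A}^1$, the two algebras are the path algebra of an oriented 2-cycle and its quotient by all paths of length two.
\end{ex}

\begin{rmk}
We make no claim that the hypothesis of Corollary \ref{cor:classical} holds for general singular cones.
For $\Cc = (V/W) \sq \sigma$, Lemma \ref{lem:ext} shows that the condition on $A(\Cc)$ is the Tor-independence over $\Sym(V^*)$ of $\Sym(W^*)$ and the modules $\Hom(L_\tau, L_\rho)$.
Theorem \ref{thm:main} holds without it.
\end{rmk}

\end{document}
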